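\documentclass[letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\CP{\mathbb{CP}}
\def\PP{\mathbb P}
\def\Cstar{\C^{\times}}
\def\cO{\mathcal O}
\def\cH{\mathcal H}
\let\phi\varphi
\let\epsilon\varepsilon
\DeclareMathOperator{\ks}{ks}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Arf}{Arf}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{Singular varieties homeomorphic to projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We exhibit a singular Fano fourfold with canonical singularities that is
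  homeomorphic to~$\CP^4$, and show that the theorem of Hirzebruch--Kodaira
  and Yau extends to klt varieties of dimension~$n$ if and only if $n\le3$.
  For terminal Fano varieties it extends to all dimensions. We also prove that
  any weighted projective space of dimension at least three with isolated
  singularities is homeomorphic to infinitely many normal projective varieties.
\end{abstract}

\maketitle

\section{Introduction}

Complex projective space is the basic example of a variety that can be
recognized from its topology. By work of Hirzebruch--Kodaira~\cite{HK},
completed by Novikov~\cite{Novikov} and Yau~\cite{Yau}, a smooth projective
variety that is homeomorphic to~$\CP^n$ is isomorphic to it. Weighted
projective spaces behave in the same way when compared with one another:
Bahri--Franz--Notbohm--Ray \cite[Thm.~1.1]{BFNR} showed that homeomorphic ones
are isomorphic, by detecting their singularities in local cohomology.
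Other singularities may escape detection. This never happens on a normal
surface~\cite{Mumford}, but Brieskorn~\cite{Brieskorn} found singular normal
threefolds that are topological manifolds. Singular varieties with the
homotopy type of~$\CP^2$ were constructed by Brenton~\cite{Brenton}, and others
with the homology of~$\CP^n$ by Barthel--Dimca~\cite{BarthelDimca}.

It is therefore natural to ask whether a projective space, weighted or not, is
determined by its topology among singular varieties. For~$\CP^n$ and klt
singularities, the question was posed by
Greb--Kebekus--Peternell~\cite[Sec.~4]{GKP}. We answer it in every dimension,
and then turn to normal varieties and to weighted projective spaces.

Varieties are complex and carry the Euclidean topology. Given positive
integers $w=(w_0,\dots,w_n)$, we write $\PP(w)$ for the quotient
of~$\C^{n+1}\setminus\{0\}$ by the action of~$\Cstar$ with these weights.
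We refer to~\cite{KM} for \emph{terminal}, \emph{canonical} and \emph{klt}
(Kawamata log terminal) singularities; each class is contained in the next, and
all are normal. A \emph{Fano variety} is a klt projective variety whose
anticanonical divisor is ample.

\begin{theorem}\label{thm:fourfold}
  Give the variables $x_i$, $z_j$ and $y_j$ the weights $1$, $2$ and $3$,
  respectively. The equations
  \begin{equation}\label{eq:fourfold}
    y_1^2+z_1^3=x_1^5x_2,\qquad y_2^2+z_2^3=(x_1+x_2)\,x_3^5
  \end{equation}
  define a singular Fano fourfold $X\subset\PP(1,1,1,2,2,3,3)$ with canonical
  Gorenstein singularities, which is homeomorphic to~$\CP^4$.
\end{theorem}

The singular locus of~$X$ consists of two surfaces of degree one, both of
transversal type~$E_8$. Such singularities are locally invisible, by the double
suspension theorem; see~\cite{Lange} for the role of this phenomenon in the
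topology of orbifolds. Globally, each of the two surfaces contributes to the
Kirby--Siebenmann class, and the contributions cancel. The homeomorphism is
obtained by surgery theory. No smaller dimension is possible:

\begin{theorem}\label{thm:klt}
  The following are equivalent for any integer~$n\ge1$:
  \begin{enumerate}
  \item\label{klt1} $n\le3$.
  \item\label{klt2} Every klt projective variety homeomorphic to~$\CP^n$ is
    isomorphic to~$\CP^n$.
  \item\label{klt3} Every Fano variety with canonical Gorenstein singularities
    that is homeomorphic to~$\CP^n$ is isomorphic to~$\CP^n$.
  \end{enumerate}
\end{theorem}

These results conflict with two statements of~\cite{GKP}. It is asserted there
that a klt projective variety homeomorphic to~$\CP^n$ is smooth in codimension
two \cite[Prop.~4.4]{GKP}, and that for $n=4,5$ it is isomorphic to~$\CP^n$
unless its canonical divisor is ample \cite[Thm.~1.6]{GKP}. The variety~$X$ is a
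counterexample to both. The discrepancy is explained by the principle, used
in~\cite{GKP}, that quotient singularities are not topologically smooth; it
fails for the product of an $E_8$~singularity with~$\C$. The case $n=3$
of~\eqref{klt2} is stated in \cite[Thm.~1.5]{GKP}, and we give a proof that
takes curves of $E_8$~singularities into account. Once smoothness in codimension
two is made a hypothesis, the restriction to $n=4,5$ can be removed altogether.

\begin{theorem}\label{thm:terminal}
  Let $M$ be a klt projective variety homeomorphic to~$\CP^n$. If $M$ is smooth
  in codimension two and $K_M$ is not ample, then $M\cong\CP^n$. In particular,
  $\CP^n$ is the only terminal Fano variety in its homeomorphism class.
\end{theorem}

For Fano varieties, rigidity thus ends between terminal and canonical
singularities. We do not know whether the hypothesis on~$K_M$ is needed
for~$n\ge4$. Among normal varieties, even finiteness fails.

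\begin{theorem}\label{thm:weighted}
  Let $n\ge3$, and assume that three of the weights $w_0,\dots,w_n$ are
  pairwise coprime. Then $\PP(w)$ is homeomorphic to infinitely many pairwise
  non-isomorphic normal projective varieties with ample canonical divisor.
\end{theorem}

This applies to~$\CP^n$, and to every weighted projective space with isolated
singularities, in all dimensions~$n\ge3$. It is false for~$\CP^2$, by the
theorems of Mumford and Yau.

\medbreak

Section~\ref{sec:tools} collects the facts about topological manifolds that we
need. We determine the homotopy type of~$X$ in Section~\ref{sec:homotopy}, and
prove Theorem~\ref{thm:fourfold} in Section~\ref{sec:homeo}.
Theorems~\ref{thm:klt} and~\ref{thm:terminal} follow in
Section~\ref{sec:rigid}, and Theorem~\ref{thm:weighted} in
Section~\ref{sec:weighted}.

\section{Results on topological manifolds}\label{sec:tools}

Homology and cohomology have coefficients in~$\Z$ by default. Dimensions of
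varieties are complex, and those of manifolds are real. A polyhedron is a
\emph{homology manifold} if its local homology groups are those of a Euclidean
space. The first result does not require singularities to be isolated.

\begin{theorem}[{Hamm~\cite{Hamm}; see also \cite[Part~II, Ch.~1]{GM}}]
  \label{thm:hamm}
  The link of any point of an $n$-dimensional local complete intersection is
  $(n-2)$-connected.
\end{theorem}

\begin{theorem}[Cannon~\cite{Cannon}, Edwards~\cite{Edwards}]\label{thm:edwards}
  A triangulated homology manifold of dimension at least~$5$ is a topological
  manifold if the links of its vertices are simply connected.
\end{theorem}

\begin{remark}\label{rem:lci}
  Varieties can be triangulated. Hence a local complete intersection of
  dimension at least~$3$ is a topological manifold as soon as it is a homology
  manifold.
\end{remark}

A proper surjection whose fibres are points or compact contractible manifolds is
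\emph{cell-like}. We need no other cell-like maps.

\begin{theorem}[Siebenmann~\cite{Siebenmann}]\label{thm:siebenmann}
  Let $\phi\colon M\to M'$ be a proper cell-like map between metric manifolds
  without boundary, of the same dimension~$\ge5$. For any continuous
  $\epsilon\colon M\to(0,\infty)$ there is a homeomorphism
  $\phi'\colon M\to M'$ with $d(\phi(q),\phi'(q))<\epsilon(q)$ for all~$q$.
  In particular, $\phi$ is homotopic to a homeomorphism.
\end{theorem}

A topological manifold~$M$ has a rational Pontryagin class~$p_1(M)$ and a
Kirby--Siebenmann class $\ks(M)\in H^4(M;\Z_2)$. In dimensions at least~$5$, the
latter vanishes exactly when $M$ has a PL structure~\cite{KS}. If
$h\colon M\to\CP^4$ is a homotopy equivalence from a closed manifold, transverse
to~$\CP^3$, then $h^{-1}(\CP^3)\to\CP^3$ is a normal map of degree one. Its
Kervaire invariant $s_6(h)\in\Z_2$ depends only on the homotopy class of~$h$.

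\begin{theorem}[{Sullivan; see \cite[\S14C]{Wall}}]\label{thm:sullivan}
  Let $M$ be a closed topological $8$-manifold and $h\colon M\to\CP^4$ a
  homotopy equivalence. If $\ks(M)=0$, $p_1(M)=h^*p_1(\CP^4)$ and $s_6(h)=0$,
  then $h$ is homotopic to a homeomorphism.
\end{theorem}

Indeed, the first condition makes $M$ a PL manifold. Sullivan's complete
invariants are then $s_6(h)$ and $s_4(h)=(\sign h^{-1}(\CP^2)-1)/8$, and the
second condition gives $s_4(h)=0$ by the signature theorem.

Every homology $3$-sphere~$\Sigma$ bounds a compact contractible topological
manifold, whose Kirby--Siebenmann invariant is the Rokhlin
invariant~$\mu(\Sigma)\in\Z_2$ \cite[\S\S9.3, 10.2]{FQ}. If $\Sigma$ is the link
of a point of a normal surface~$Z$, we may replace the cone on~$\Sigma$ by this
manifold. Collapsing the complement of a collar in it defines a cell-like map
$\hat Z\to Z$, the \emph{topological resolution} of the point. The link of the
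$E_8$~singularity $y^2+z^3=v^5$ is the Poincar\'e sphere, for which $\mu=1$.

\begin{lemma}\label{lem:classes}
  Let $M$ be a projective variety of dimension~$n\ge3$ that is a topological
  manifold, and let $Z$ be the intersection of $n-2$ general members of a very
  ample linear system, with normal bundle~$N$. Then $Z$ is a homology manifold.
  If its singularities are $e$ points of type~$E_8$, then
  \begin{align}
    \langle\ks(M),[Z]\rangle&\equiv e\pmod 2,\label{eq:ks}\\
    \langle p_1(M)-p_1(N),[Z]\rangle&=3K_Z^2-24\chi(\cO_Z)+24e.\label{eq:p1}
  \end{align}
\end{lemma}

\begin{proof}
  A general linear subspace is transverse to a Whitney stratification of~$M$, so
  $Z$ has a neighbourhood homeomorphic to the total space of~$N$
  \cite[Part~I, \S1.11]{GM}. The first claim follows by the K\"unneth formula.

  Let $\rho\colon\hat Z\to Z$ be the topological resolution of the singular
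  points. The induced map $\rho^*N\to N$ is a cell-like map of $2n$-manifolds,
  and so is homotopic to a homeomorphism. Therefore $\ks(M)$ and
  $p_1(M)-p_1(N)$ pull back to $\ks(\hat Z)$ and~$p_1(\hat Z)$. This
  gives~\eqref{eq:ks}, and shows that the left-hand side of~\eqref{eq:p1} is
  $3\sign\hat Z$. The minimal resolution of~$Z$ has signature
  $K_Z^2-8\chi(\cO_Z)$ by Noether's formula. It arises from~$\hat Z$ by replacing
  $e$ contractible pieces with negative definite $E_8$~plumbings, so its
  signature is also $\sign\hat Z-8e$.
\end{proof}

The last result is used only in Section~\ref{sec:weighted}.

\begin{theorem}[{Boyer \cite[Thm.~0.7, Prop.~0.8]{Boyer}}]\label{thm:boyer}
  Let $V_0$ and $V$ be compact, oriented, simply connected $4$-manifolds bounded
  by rational homology spheres, with $\ks(V_0)=\ks(V)$. Let
  $f\colon\partial V_0\to\partial V$ be an orientation-preserving homeomorphism,
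  and $\Lambda\colon H_2(V_0)\to H_2(V)$ an isometry such that
  $\Lambda^*(a)|_{\partial V_0}=f^*(a|_{\partial V})$ for all $a\in H^2(V)$.
  Then $f$ extends to a homeomorphism that induces~$\Lambda$.
\end{theorem}

\section{The fourfold up to homotopy equivalence}\label{sec:homotopy}

Let $Y\subset\C^7$ be defined by~\eqref{eq:fourfold}. Its fibres over the space
of the~$x_i$ are products of two curves, so $Y$ is a complete intersection of
dimension~$5$. If $x=0$ at a point of~$Y\setminus\{0\}$, then both $y_j$
and~$z_j$ are non-zero for some~$j$. Hence $\Cstar$ acts freely
on~$Y\setminus\{0\}$. The quotient~$X$ is thus a local complete intersection in
the smooth locus of $\PP(1,1,1,2,2,3,3)$, and $\cO_X(1)$ is an ample line bundle.
We write $\eta$ for its Chern class.

The local structure of~$Y$ is described by three smaller varieties:
\begin{gather*}
  E=\{y^2+z^3=v^5\}\subset\C^3,\qquad A=\{y^2+z^3=uv^5\}\subset\C^4,\\
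  B=\{y_1^2+z_1^3=x_1^5x_2,\ \ y_2^2+z_2^3=x_1+x_2\}\subset\C^6.
\end{gather*}
They are weighted homogeneous. We use the weights $(15,10,6)$ for~$(y,z,v)$,
$(3,2,1,1)$ for~$(y,z,u,v)$, and $(6,6,18,12,3,2)$
for~$(x_1,x_2,y_1,z_1,y_2,z_2)$. A point has \emph{type}~$E$ if its analytic germ
is the product of~$(E,0)$ with a smooth germ, and similarly for other types.

\begin{lemma}\label{lem:local}
  Away from the origins, the singular points of~$A$ have type~$E$, those
  of~$B$ have type $E$ or~$A$ after multiplication by~$\C$, and those of~$Y$
  have type $E$, $E\times E$, $A$ or~$B$. The singular locus of~$X$ is the union
  of the surfaces
  \[
    X\cap\{x_1=y_1=z_1=0\}\qquad\text{and}\qquad X\cap\{x_3=y_2=z_2=0\}.
  \]
  Both have degree~$1$, and their general points have type~$E$.
\end{lemma}

\begin{proof}
  The variety~$A$ is singular along $y=z=v=0$. Where $u\ne0$, a fifth root
  of~$u$ can be absorbed into~$v$, giving type~$E$.

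  Consider a point of~$Y\setminus\{0\}$. If $(y_2,z_2)\ne0$, the second equation
  can be solved locally for $y_2$ or~$z_2$, so $Y$ is locally $A\times\C^2$ with
  $(u,v)=(x_2,x_1)$. If $(y_1,z_1)\ne0$, the same holds with
  $(u,v)=(x_1+x_2,x_3)$. Suppose now that all $y_j$ and~$z_j$ vanish. If
  $x_3=0$, then exactly one of $x_1$ and~$x_2$ vanishes. Absorbing a fifth root
  of~$x_1+x_2$ into~$x_3$ identifies $Y$ locally with
  $(A\setminus\{0\})\times E$. If $x_3\ne0$, then $x_1=x_2=0$. Wherever
  $x_3\ne0$, dividing $y_2$ and~$z_2$ by $x_3^{5/2}$ and~$x_3^{5/3}$ identifies
  $Y$ locally with~$B\times\C$. So our point has type~$B$, and the points
  of~$(B\setminus\{0\})\times\C$ are covered by the first two cases.

  The description of the singular locus follows. Each of the two surfaces is a
  sextic in~$\PP(1,1,2,3)$, and therefore has degree~$1$.
\end{proof}

\begin{proposition}\label{prop:canonical}
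  The singularities of $Y$ and~$X$ are canonical and Gorenstein, and
  $\omega_X\cong\cO_X(-1)$.
\end{proposition}

\begin{proof}
  The complete intersections $E$, $A$, $B$ and~$Y$ are Gorenstein and smooth in
  codimension one, hence normal. For each of them, let $a$ be the sum of the
  degrees of the equations minus the sum of the weights; the values are $-1$,
  $-1$, $-5$ and~$-1$. By the criterion of Flenner~\cite{Flenner} and
  Watanabe~\cite{Watanabe}, a normal weighted homogeneous complete intersection
  with $a<0$ has rational singularities, provided that this holds away from the
  origin. Products of rational singularities are rational, so
  Lemma~\ref{lem:local} allows us to apply the criterion to the four varieties
  in turn. Rational Gorenstein singularities are canonical \cite[Cor.~5.24]{KM}.
  Finally, $Y\setminus\{0\}$ is locally $X\times\Cstar$, and
  $\omega_X\cong\cO_X(-1)$ by adjunction.
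\end{proof}

To compute local homology, we use cohomology with compact supports.

\begin{lemma}\label{lem:cusp}
  Let $Z$ be a variety with an action of~$\Cstar$, and $f\colon Z\to\C$ a
  regular function of weight $m\in\{1,5\}$. Set
  $Z'=\{(q,y,z)\in Z\times\C^2: y^2+z^3=f(q)\}$. Then
  $H^i_c(Z')\cong H_c^{i-2}(Z)$ for all~$i$.
\end{lemma}

\begin{proof}
  The projection $Z'\to Z$ is pulled back along~$f$ from the map
  $\gamma=y^2+z^3\colon\C^2\to\C$. The fibres of~$\gamma$ are reduced irreducible
  affine curves, so $R^0\gamma_!\Z=0$ and $R^2\gamma_!\Z\cong\Z$. The sheaf
  $R^1\gamma_!\Z$ vanishes at~$0$, because the cuspidal curve is homeomorphic
  to~$\C$. On~$\Cstar$ it is a local system~$\cH$ with fibre~$\Z^2$, whose
  monodromy~$T$ is that of the trefoil knot and satisfies $T^2-T+1=0$. In
  particular, $T-1=T^2$ and $T^5-1=-T$ are invertible over~$\Z$.

  By base change and the Leray spectral sequence, it suffices to show that
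  $H_c^*(Z\setminus f^{-1}(0);f^*\cH)=0$. The space $Z\setminus f^{-1}(0)$ is the
  product of~$\R$ with the mapping torus of a self-map~$\tau$ of~$F=f^{-1}(1)$
  such that $\tau^m=1$. The monodromy in the Wang sequence is
  $\Theta=\tau^*\otimes T$, acting on~$H_c^*(F)\otimes\Z^2$. Since
  $\Theta^m-1=1\otimes(T^m-1)$ is invertible, so is its factor~$\Theta-1$.
  This proves the required vanishing.
\end{proof}

\begin{proposition}\label{prop:homotopy}
  The variety~$X$ is a topological manifold. There is a homotopy equivalence
  $X\to\CP^4$ that pulls the hyperplane class back to~$\eta$, and every map with
  this effect on~$H^2$ is a homotopy equivalence.
\end{proposition}

\begin{proof}
  We apply Lemma~\ref{lem:cusp} four times, as follows.
  \[
    \begin{array}{c|c|c|l|c}
      Z'&Z&f&\text{action on $Z$}&m\\ \hline
      E&\C&v^5&\text{scaling of $v$}&5\\
      A&\C^2&uv^5&\text{scaling of $u$}&1\\
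      B&A&x_1+x_2&\text{weights $(3,2,1,1)$}&1\\
      Y&A\times\C&(x_1+x_2)x_3^5&\text{scaling of $x_3$}&5
    \end{array}
  \]
  Thus each~$Z'$ has the compactly supported cohomology of a Euclidean space of
  the same dimension. As $Z'$ is the open cone over its link, the link has the
  homology of a sphere. By Lemma~\ref{lem:local} and the K\"unneth formula,
  $Y\setminus\{0\}$ is a homology manifold. The same then holds for~$X$, and
  Remark~\ref{rem:lci} applies.

  The link of~$Y$ is a circle bundle over~$X$. It has the homology of~$S^9$, and
  is simply connected by Theorem~\ref{thm:hamm}. So $X$ is simply connected, and
  the Gysin sequence gives $H^*(X)=\Z[\eta]/(\eta^5)$. The classifying map
  of~$\eta$ compresses into~$\CP^4$, and Whitehead's theorem completes the proof.
\end{proof}

\section{The fourfold up to homeomorphism}\label{sec:homeo}

We now check the three conditions of Theorem~\ref{thm:sullivan}.

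\begin{proposition}\label{prop:classes}
  We have $\ks(X)=0$ and $p_1(X)=5\eta^2$.
\end{proposition}

\begin{proof}
  Let $Z$ be cut out by two general sections of~$\cO_X(m)$, where $m$ is large
  and odd. Then $\langle\eta^2,[Z]\rangle=m^2$, and by Lemma~\ref{lem:local} the
  singularities of~$Z$ are $e=2m^2$ points of type~$E_8$. Since $\eta^2$
  generates~$H^4(X)$, formula~\eqref{eq:ks} gives $\ks(X)=0$.

  The virtual tangent bundle of the local complete intersection~$Z$ is
  \[
    \tau=3\cO(1)+2\cO(2)+2\cO(3)-\cO-2\cO(6)-N.
  \]
  The Riemann--Roch theorem \cite[Cor.~18.3.1]{Fulton} reads
  $12\chi(\cO_Z)=c_1(\tau)^2+c_2(\tau)$. Hence
  \[
    3K_Z^2-24\chi(\cO_Z)=c_1(\tau)^2-2c_2(\tau)
    =(3+8+18-72)\,m^2-\langle p_1(N),[Z]\rangle.
  \]
  By~\eqref{eq:p1} we obtain $\langle p_1(X),[Z]\rangle=-43m^2+48m^2=5m^2$.
\end{proof}

For the Kervaire invariant we use a hyperplane section with a symmetry of order
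three. Let
\[
  s=x_3-x_1+x_2,\qquad Y_s=Y\cap\{s=0\},\qquad D=X\cap\{s=0\},
\]
and let $g$ be the automorphism that multiplies $z_1$ by~$e^{2\pi i/3}$ and fixes
the other coordinates.

\begin{lemma}\label{lem:tube}
  The threefold~$D$ is a topological manifold. It has a neighbourhood in~$X$ that
  is $g$-equivariantly homeomorphic to a disc bundle in~$\cO_D(1)$, with fibre
  coordinate~$s$.
\end{lemma}

\begin{proof}
  Let $\Omega\subset\C^7$ be the open set where the $y_j$ and~$z_j$ do not all
  vanish. On~$Y_s$ the right-hand sides of~\eqref{eq:fourfold} become $x_1^5x_2$
  and $(x_1+x_2)(x_1-x_2)^5$. Their only common zero is $x=0$, so
  $Y_s\setminus\{0\}\subset\Omega$.

  Write \eqref{eq:fourfold} as $F_1=F_2=0$. We seek a smooth map
  $\xi\colon\Omega\to\C^7$ satisfying
  \[
    dF_1(\xi)=dF_2(\xi)=0,\qquad ds(\xi)=1.
  \]
  Where $(y_2,z_2)\ne0$, a local solution is obtained by adding a multiple of
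  $\partial/\partial y_2$ or $\partial/\partial z_2$ to~$\partial/\partial x_3$.
  Where $(y_1,z_1)\ne0$, we add a multiple of $\partial/\partial y_1$ or
  $\partial/\partial z_1$ to
  $\frac12(\partial/\partial x_2-\partial/\partial x_1)$. Patch these solutions
  together along the unit sphere, average over $S^1\times\langle g\rangle$, and
  extend along the orbits of the positive reals. The result is a $g$-invariant
  solution with $\xi(\lambda\cdot q)=\lambda^{-1}\lambda_*\xi(q)$
  for~$\lambda\in\Cstar$.

  For small $\epsilon\in\C$, let $\Phi(q,\epsilon)$ be the image of~$q$ under the
  time-one flow of~$\epsilon\xi$. This flow preserves~$Y$, adds $\epsilon$
  to~$s$, commutes with~$g$, and satisfies
  $\Phi(\lambda\cdot q,\lambda\epsilon)=\lambda\cdot\Phi(q,\epsilon)$. Near
  $\epsilon=0$, the map $\Phi\colon(Y_s\setminus\{0\})\times\C\to Y$ has the
  inverse $q\mapsto(\Phi(q,-s(q)),s(q))$. Dividing by~$\Cstar$ gives the required
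  neighbourhood. In particular $D$ is a homology manifold, so
  Remark~\ref{rem:lci} applies.
\end{proof}

\begin{lemma}\label{lem:homologyD}
  The manifold~$D$ is simply connected, and $\eta\colon H_2(D)\to\Z$ is an
  isomorphism. The group $H_3(D)$ is free of rank~$8$, and is annihilated
  by~$1+g+g^2$.
\end{lemma}

\begin{proof}
  The link of~$Y_s$ is a circle bundle over~$D$, and it is $2$-connected by
  Theorem~\ref{thm:hamm}. This proves the first sentence. By Poincar\'e duality,
  $H_3(D)$ is free and the Euler number of~$D$ is~$4-b_3(D)$.

  The subset $\{x=0\}$ of~$D$ is the projectivization of a product of two
  cuspidal curves, so it is homeomorphic to~$\CP^1$. Its complement maps
  to~$\CP^1$ by~$[x_1:x_2]$. The curve $y^2+z^3=c$ has Euler number $-1$ for
  $c\ne0$, and $1$ for~$c=0$. The fibres of our map therefore have Euler
  number~$-1$ over the four zeros of $x_1x_2(x_1^2-x_2^2)$, and $1$ elsewhere.
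  Thus $4-b_3(D)=2-4+(2-4)$, and $b_3(D)=8$.

  In the quotient~$Y_s/\langle g\rangle$, the first equation eliminates the
  invariant~$z_1^3$. So the quotient is~$A\times\C$, whose link has the homology
  of~$S^7$. The circle acts on this link with finite stabilizers, and
  $D/\langle g\rangle$ therefore has the rational cohomology of~$\CP^3$. Hence
  $g$ fixes no non-zero element of~$H_3(D)$, which implies the last claim.
\end{proof}

\begin{proposition}\label{prop:kervaire}
  There is a homotopy equivalence $h\colon X\to\CP^4$ that pulls the hyperplane
  class back to~$\eta$ and satisfies $s_6(h)=0$.
\end{proposition}

\begin{proof}
  Since $D$ is a $6$-manifold and $S^7$ is $6$-connected, $\cO_D(1)^{\oplus4}$
  has a nowhere vanishing continuous section~$\sigma$, and any two are homotopic
  through such sections. Regard $\sigma$ as a function of weight one
  on~$Y_s\setminus\{0\}$. Extend it by $\sigma(\Phi(q,\epsilon))=\sigma(q)$, and
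  multiply by a fixed $g$-invariant cut-off function on~$X$ that equals~$1$
  near~$D$. Then
  \[
    h=h_\sigma=[\sigma:s]\colon X\to\CP^4
  \]
  is a homotopy equivalence by Proposition~\ref{prop:homotopy}. Near
  $D=h^{-1}(\CP^3)$ it is a bundle map, so it is transverse to~$\CP^3$.

  Choose a map of stable topological bundles $b\colon\nu_X\to\zeta$ covering~$h$,
  where $\nu_X$ is the stable normal bundle. Restricting to~$D$ and adding
  $\cO(1)$ on both sides gives a normal map $(f,b_D)\colon D\to\CP^3$. By
  Lemma~\ref{lem:homologyD}, $f$ is $3$-connected, with surgery kernel
  $\pi_4(f)\cong H_3(D)$. So $s_6(h)$ is the Arf invariant of the
  self-intersection form~$\kappa$ on $H_3(D)\otimes\Z_2$, which is a quadratic
  refinement of the non-degenerate intersection pairing. Recall from
  \cite[\S\S1,~5]{Wall} that an element of~$\pi_4(f)$ is a $3$-sphere in~$D$ with
  a null-homotopy in~$\CP^3$. Through~$b_D$, the null-homotopy trivializes
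  $\nu_D$ over the sphere, and this trivialization determines the value
  of~$\kappa$.

  We claim that $\kappa$ is $g$-invariant. As the tubular neighbourhood is
  equivariant, the normal map $(h,b)\circ g$ restricts to $(f,b_D)\circ g$, whose
  form is~$\kappa\circ g$. Moreover, $h\circ g=h_{\sigma\circ g}$ is homotopic
  to~$h$ through maps of the form~$h_{\sigma'}$, all of which are bundle maps
  near the same preimage~$D$. Covering this homotopy by bundle maps, we see that
  $\kappa\circ g$ is the form associated with~$(h,b')$, for some
  $b'\colon\nu_X\to\zeta$. Now $b'$ and~$b$ differ by a stable automorphism
  of~$h^*\zeta$. Because $h$ is a homotopy equivalence, it is homotopic to the
  pullback of an automorphism of~$\zeta$. Such an automorphism is defined over
  each of the null-homotopies above, and so does not change the homotopy classes
  of the trivializations. Hence $\kappa\circ g=\kappa$.

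  For any~$a\in H_3(D)\otimes\Z_2$, Lemma~\ref{lem:homologyD} now gives
  \[
    \kappa(a)=\kappa(g^2a)=\kappa(a+ga)=\kappa(a)+\kappa(ga)+a\cdot ga
    =a\cdot ga.
  \]
  Choose $a$ with $\kappa(a)=1$, as we may by non-degeneracy. Then $a$ and~$ga$
  span a non-degenerate $g$-invariant plane with Arf invariant~$1$. Its
  orthogonal complement is again $g$-invariant, so the argument can be repeated.
  Thus $H_3(D)\otimes\Z_2$ is the orthogonal sum of four such planes, and
  $s_6(h)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourfold}]
  Lemma~\ref{lem:local} and Proposition~\ref{prop:canonical} show that $X$ is a
  singular Fano fourfold with canonical Gorenstein singularities. By
  Propositions~\ref{prop:homotopy}, \ref{prop:classes} and~\ref{prop:kervaire},
  it satisfies the hypotheses of Theorem~\ref{thm:sullivan}.
\end{proof}

\begin{remark}\label{rem:cones}
  The homeomorphism respects the hyperplane classes, so it lifts to an
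  isomorphism of topological principal $\Cstar$-bundles. Adding the origins
  yields a $\Cstar$-equivariant homeomorphism $Y\to\C^5$. For $n\ge4$, the
  variety
  \[
    X_n=\bigl((Y\times\C^{n-4})\setminus\{0\}\bigr)\big/\,\Cstar,
  \]
  formed with weight one on the new coordinates, is therefore homeomorphic
  to~$\CP^n$. It is singular, canonical and Gorenstein, with canonical
  sheaf~$\cO(3-n)$. Other weights on the new coordinates give klt Fano varieties
  homeomorphic to $\PP(1,1,1,1,1,w_5,\dots,w_n)$.
\end{remark}

\section{Rigidity of projective space}\label{sec:rigid}

In this section $M$ denotes a klt projective variety homeomorphic to~$\CP^n$. If
$n\le2$, then $M$ is smooth by~\cite{Mumford}, and hence isomorphic to~$\CP^n$.
We therefore assume that $n\ge3$. We prove the following lemma directly, so as
not to rely on \cite[Prop.~4.4]{GKP}.

\begin{lemma}\label{lem:factorial}
  We have $\chi(\cO_M)=1$, and $\Pic M$ is generated by an ample divisor~$H$ with
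  $H^n=1$ and $p_1(M)=(n+1)H^2$. Every Weil divisor on~$M$ is Cartier.
\end{lemma}

\begin{proof}
  Let $\tilde M\to M$ be a resolution that is an isomorphism over the smooth
  locus~$M^\circ$. The singularities of~$M$ are rational \cite[Thm.~5.22]{KM},
  hence Du~Bois~\cite{Kovacs}, so $H^i(M;\C)$ maps onto
  $H^i(M,\cO_M)=H^{0,i}(\tilde M)$. As $H^*(M;\C)$ is generated by an ample class,
  these groups vanish for~$i>0$. Hence $\Pic M\cong H^2(M)$, and the first
  sentence follows.

  The singular set has real codimension at least~$4$ in the manifold~$M$, so
  $H^2(M)\cong H^2(M^\circ)$. It remains to show that an algebraic line bundle
  on~$M^\circ$ with $c_1=0$ is trivial. The Chern class of an extension
  to~$\tilde M$ is an integral combination of exceptional divisors, and we may
  twist to make it zero. The extension is then trivial, because
  $H^{0,1}(\tilde M)=0$.
\end{proof}

In particular, $K_M=-rH$ for some integer~$r$, and the singularities of~$M$ are
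canonical. For a torsion-free sheaf~$G$, its \emph{slope} is
$c_1(G)H^{n-1}/\operatorname{rk}G$. We need two bounds for the tangent
sheaf~$T_M$. H\"oring \cite[Thm.~1.1]{Horing} proved that for an ample Cartier
divisor~$H$ on a normal projective variety other than projective space,
$\Omega^1\otimes\cO(H)$ is generically nef with respect to~$H$. Ou
\cite[Thm.~1.4]{Ou} proved that on a $\Q$-factorial log canonical projective
variety with $-K$ nef, all torsion-free quotients of the tangent sheaf have
non-negative slope. We combine them by Miyaoka's method~\cite{Miyaoka} of
applying Bogomolov's inequality to a Harder--Narasimhan filtration.

\begin{proof}[Proof of Theorem~\ref{thm:terminal}]
  By hypothesis $r\ge0$. Suppose that $M\not\cong\CP^n$, and let $G_i$ be the
  Harder--Narasimhan factors of~$T_M$, with ranks~$n_i$ and slopes~$\mu_i$. The
  two results just quoted give $0\le\mu_i\le1$.

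  Let $Z$ be a general complete intersection surface of large degree, and set
  $d=H^2\cdot Z$. Then $Z$ is smooth and lies in~$M^\circ$, and the
  sheaves~$G_i|_Z$ are semistable by Flenner's restriction theorem
  \cite[Thm.~7.1.1]{HL}. Bogomolov's inequality \cite[Thm.~3.4.1]{HL} and the
  Hodge index theorem imply
  \[
    (c_1^2-2c_2)(G_i|_Z)\le\frac{c_1(G_i|_Z)^2}{n_i}\le n_i\mu_i^2\,d\le n_i\,d.
  \]
  The class $c_1^2-2c_2$ is additive in exact sequences, and it equals $p_1(M)$
  for the tangent bundle of~$M^\circ$. Summing over~$i$ yields $(n+1)d\le nd$,
  which is absurd. The last assertion holds because terminal varieties are
  smooth in codimension two \cite[Cor.~5.18]{KM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klt}]
  The implication $\eqref{klt2}\Rightarrow\eqref{klt3}$ is trivial, and
  Remark~\ref{rem:cones} proves $\eqref{klt3}\Rightarrow\eqref{klt1}$. For
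  $\eqref{klt1}\Rightarrow\eqref{klt2}$, only the case $n=3$ remains.

  Let $\delta\ge0$ be the degree of the one-dimensional part of the singular
  locus of~$M$, and let $Z\in|mH|$ be general, with $m$ large and odd. The
  singularities of~$Z$ are $m\delta$ Du~Val points \cite[Lemma~5.17]{KM}. Their
  links are homology spheres by Lemma~\ref{lem:classes}, so they have type~$E_8$.
  Since $\ks(M)=0$, formula~\eqref{eq:ks} shows that $\delta$ is even.

  By Serre duality, the Hilbert polynomial has the form
  \[
    \chi(\cO_M(tH))=\tfrac16\bigl((t+\tfrac r2)^3+\beta\,(t+\tfrac r2)\bigr)
  \]
  for some $\beta\in\Q$. From $K_Z^2=m(m-r)^2$ and
  $\chi(\cO_Z)=\chi(\cO_M)-\chi(\cO_M(-mH))$ we obtain
  $3K_Z^2-24\chi(\cO_Z)=-m^3-4\beta m$. So \eqref{eq:p1} becomes
  \[
    4m-m^3=-m^3-4\beta m+24\delta m,
  \]
  and $\beta=6\delta-1$. The equation $\chi(\cO_M)=1$ now reads
  \[
    r\,(r^2+24\delta-4)=48.
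  \]
  If $\delta\ge2$, then $r$ is positive; but the left-hand side is odd for $r=1$,
  and at least~$96$ for~$r\ge2$. Hence $\delta=0$ and $r=4$, and
  Theorem~\ref{thm:terminal} applies.
\end{proof}

\section{Weighted projective spaces}\label{sec:weighted}

The varieties of Theorem~\ref{thm:weighted} are weighted cones over certain
surfaces. Each surface has the cyclic quotient singularities of a weighted
projective plane, and one further singular point whose link is a homology sphere.

Let $w_1$, $w_2$, $w_3$ be pairwise coprime, and set $W=w_1w_2w_3$. Order them so
that those exceeding~$1$ are $w_1,\dots,w_r$; if $W=1$, set $r=1$. Fix an integer
$k>1$, even if $W$ is odd, such that
\begin{equation}\label{eq:k}
  k\,w_{i+1}\equiv1\pmod{w_i}\qquad\text{for $i=1,2,3$,}
\end{equation}
where these three indices are read cyclically. We call $c>1$ \emph{admissible} if
it is coprime to~$k$ and
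\[
  kc=1+lW,\qquad c=\sum_{i=1}^r\alpha_i\,W/w_i
\]
for some integers $l>1$ and $\alpha_i\ge1$. The numbers $W/w_1,\dots,W/w_r$ have
no common factor, so the second condition holds for all large~$c$. Define a
threefold $Y_c\subset\C^{r+3}$ by
\begin{equation}\label{eq:Yc}
  t_i^{w_i}=t_1^{w_1}+(i-1)\,t^k\quad(2\le i\le r),\qquad
  x\,t^l=y^k+t_1^{\alpha_1}\cdots t_r^{\alpha_r}.
\end{equation}
The equations are homogeneous when $t_i$, $t$, $y$ and~$x$ have the weights
$kW/w_i$, $W$, $c$ and~$1$. Let $S=(Y_c\setminus\{0\})/\Cstar$, let $p\in S$ be
the image of the $x$-axis, and let $C\subset S$ be the curve~$t=0$. We give
$\C^3$ the weights $(w_1,w_2,w_3)$.

\begin{lemma}\label{lem:orbits}
  The complete intersection~$Y_c$ is normal, and smooth away from the $x$-axis.
  The action on~$Y_c\setminus\{0\}$ is free outside $r$ orbits
  $O_1,\dots,O_r$, on which $t\ne0$. A neighbourhood of~$O_i$ is equivariantly
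  isomorphic to one of the punctured $i$-th axis in~$\C^3$. The curve~$C$ is a
  topological sphere, smooth away from~$p$, and $S$ has Euler number~$3$.
\end{lemma}

\begin{proof}
  Let $Q$ be the surface in the variables $t_1,\dots,t_r,t$ defined by the first
  $r-1$ equations. At a point of~$Q\setminus\{0\}$ at most one variable vanishes,
  $Q$ is smooth, and that variable is part of a local coordinate system. As
  $w_1,\dots,w_r,k$ are pairwise coprime, the fibres of
  $[t_1^{w_1}:t^k]\colon Q\setminus\{0\}\to\CP^1$ are single orbits. The
  stabilizer is $\Z_{w_i}$ where $t_i=0$, it is $\Z_k$ where $t=0$, and it is
  trivial elsewhere.

  Where $t\ne0$, we eliminate~$x$ and identify $Y_c$ with
  $(Q\cap\{t\ne0\})\times\C$. Thus $S\setminus C$ has Euler number~$1$. Since $c$
  is coprime to~$W$, the action on this part is free outside the orbits
  $O_i=\{t_i=y=0\}$. A slice at~$O_i$ has coordinates $t_i$ and~$y$, and by
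  \eqref{eq:k} their weights are congruent to $w_{i+2}$ and~$w_{i+1}$
  modulo~$w_i$, as required.

  Where $t=0$, away from the $x$-axis, $y$ and all~$t_i$ are non-zero. So $Y_c$
  is smooth there, and is therefore normal everywhere. Moreover, $\Z_k$ permutes
  the $k$ possible values of~$y$ simply transitively. Hence the action is free
  there, and $C\setminus\{p\}$ is an affine line with coordinate~$x$.
\end{proof}

\begin{lemma}\label{lem:link}
  The link~$\Sigma$ of~$p$ in~$S$ is a homology sphere. If $k$ is even, the knot
  $\Gamma=\Sigma\cap C$ has Arf invariant~$0$ if and only if
  $c\equiv\pm1\pmod8$.
\end{lemma}

\begin{proof}
  The germ $(S,p)$ is given by \eqref{eq:Yc} with $x=1$. For $r=1$ it is the
  Brieskorn singularity with the pairwise coprime exponents $k$, $c$ and~$l$. For
  $r\ge2$, consider the following splice diagram with two nodes. The first node
  has leaves $t_1,\dots,t_r$ with weights $w_1,\dots,w_r$, and weight~$k^2$ on
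  the connecting edge. The second has leaves $y$ and~$t$ with weights $k$
  and~$l$, and weight~$c$ on the connecting edge. The weights at each node are
  pairwise coprime, and the edge determinant $k^2c-klW=k$ is positive. The
  monomials $t^k$ and $t_1^{\alpha_1}\cdots t_r^{\alpha_r}$ are admissible for
  the two ends of this edge, so our equations are of splice type in the sense of
  Neumann--Wahl. By their theorem \cite[\S\S2,~4]{NW}, $\Sigma$ is the homology
  sphere of the diagram, and $\Gamma$ is the knot of the leaf~$t$.

  In all cases, \cite[Thm.~12.1]{EN} gives the Alexander polynomial
  \[
    \Delta_\Gamma(T)=\frac{(T-1)(T^{kc}-1)(T^{kW}-1)^{r-1}}
    {(T^c-1)\prod_{i=1}^r(T^{kW/w_i}-1)}.
  \]
  If $k$ is even, then $c$ is odd and $\Delta_\Gamma(-1)=c$. By
  Levine~\cite{Levine}, the Arf invariant vanishes exactly when
  $\Delta_\Gamma(-1)\equiv\pm1\pmod 8$.
\end{proof}

\begin{proposition}\label{prop:surface}
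  For infinitely many admissible~$c$ there is a $\Cstar$-equivariant continuous
  map $\Psi\colon\C^3\to Y_c$ with $\Psi^{-1}(0)=\{0\}$, which is bijective over
  the complement of the $x$-axis and induces a cell-like map
  $\PP(w_1,w_2,w_3)\to S$.
\end{proposition}

\begin{proof}
  Let $Y^\circ$ be the complement of the origin and the~$O_i$ in~$Y_c$, and put
  $S^\circ=Y^\circ/\Cstar$. By Theorem~\ref{thm:hamm}, $Y_c\setminus\{0\}$ is
  simply connected. The $O_i$ have real codimension~$4$ in its smooth locus, so
  $Y^\circ$ and~$S^\circ$ are simply connected too, and the Chern class~$\lambda$
  of $Y^\circ\to S^\circ$ is primitive. Also $S$ is a simply connected rational
  homology manifold with Euler number~$3$, so $b_2(S)=1$.

  Let $R\subset S\setminus C$ consist of cone neighbourhoods of the images of
  the~$O_i$, joined by $r-1$ thickened arcs. Let $R_0\subset\PP(w_1,w_2,w_3)$ be
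  the analogous set. By Lemma~\ref{lem:orbits} there is an
  orientation-preserving homeomorphism $f\colon R_0\to R$ with an equivariant
  lift. Let $V_0$ be the closure of the complement of~$R_0$, and $V$ that of~$R$
  in the topological resolution~$\hat S$ of~$p$. Both are simply connected with
  $b_2=1$. Their boundary is a connected sum of lens spaces with first homology
  of order~$W$, so both have intersection form~$(W)$; the sign is positive by
  projectivity. The groups $H^2(V)$ and~$H^2(V_0)$ are generated by $\lambda$ and
  the corresponding class~$\lambda_0$, and $f$ matches their restrictions to the
  boundary. Finally, $\ks(V_0)=0$ and $\ks(V)=\mu(\Sigma)$.

  We claim that $\mu(\Sigma)=0$ for infinitely many~$c$. Suppose first that $W$
  is even. On the closed simply connected manifold $V\cup_f-V_0$, the classes
  $\lambda$ and~$\lambda_0$ combine to a class of square $1/W-1/W=0$, which takes
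  the value~$1$ on a generator of~$H_2(V)$. So the intersection form is
  $\left(\begin{smallmatrix}0&1\\1&W\end{smallmatrix}\right)$, which is even of
  signature zero. The Kirby--Siebenmann invariant therefore vanishes
  \cite[\S10.2]{FQ}, and $\mu(\Sigma)=0$ for every~$c$.

  Suppose next that $W$ is odd, so that $\partial V$ is a $\Z_2$-homology sphere.
  Cap it off by a simply connected smooth spin manifold~$P$ that does not depend
  on~$c$, and replace the contractible piece of~$V$ by a simply connected smooth
  spin manifold bounded by~$\Sigma$. The result is a closed simply connected
  smooth manifold with signature congruent to $1+\sign P+8\mu(\Sigma)$
  modulo~$16$. The curve~$C$ has self-intersection $W^2\lambda^2=W$, and so
  generates~$H_2(V)$. Its part outside the cone on~$\Sigma$ is a disc, whose union
  with a Seifert surface of~$\Gamma$ is therefore a characteristic surface.
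  Rokhlin's formula~\cite{FK} gives
  \begin{equation}\label{eq:rokhlin}
    1+\sign P+8\mu(\Sigma)-W\equiv8\Arf(\Gamma)\pmod{16}.
  \end{equation}
  Thus $\mu(\Sigma)+\Arf(\Gamma)$ is independent of~$c$. Every odd residue class
  modulo~$8$ contains infinitely many admissible~$c$, so the claim follows from
  Lemma~\ref{lem:link}.

  For these~$c$, Theorem~\ref{thm:boyer} extends $f$ to a homeomorphism
  $\PP(w_1,w_2,w_3)\to\hat S$ that pulls $\lambda$ back to~$\lambda_0$. Compose
  it with $\hat S\to S$. Over~$V_0$ the composite lifts to a map of principal
  $\Cstar$-bundles, which may be chosen to agree with the lift of~$f$ on the
  boundary because $H^1(\partial V_0)=0$. This defines $\Psi$ away from the
  origin, and setting $\Psi(0)=0$ is continuous because all weights are positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
  Number the weights so that $w_1$, $w_2$, $w_3$ are as above, and let $\Cstar$
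  act on~$\C^{n-2}$ with the remaining ones. For $c$ as in
  Proposition~\ref{prop:surface}, consider the normal projective variety
  \[
    M_c=\bigl((Y_c\times\C^{n-2})\setminus\{0\}\bigr)\big/\,\Cstar
  \]
  and the map $\phi\colon\PP(w)\to M_c$ induced by $\Psi\times\mathrm{id}$. The
  open subset $U=(Y^\circ\times\C^{n-2})/\Cstar$ is a vector bundle
  over~$S^\circ$. Since $n\ge3$, it is a topological manifold by
  Lemma~\ref{lem:link} and Remark~\ref{rem:lci}. Its preimage $\phi^{-1}(U)$ lies
  in the smooth locus of~$\PP(w)$. The map~$\phi$ is cell-like over~$U$, and
  bijective over~$M_c\setminus U$.

  Choose a metric~$d$ on~$M_c$. Theorem~\ref{thm:siebenmann} provides a
  homeomorphism $\phi'\colon\phi^{-1}(U)\to U$ such that
  \[
    d(\phi(q),\phi'(q))<d(\phi(q),M_c\setminus U)
  \]
  for all~$q$. Extending $\phi'$ by~$\phi$ gives a continuous bijection
  $\PP(w)\to M_c$, which is a homeomorphism by compactness.

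  The action on $Y_c\times\C^{n-2}$ is free in codimension one. By adjunction,
  the canonical sheaf of~$M_c$ is $\cO(a)$, where $a-(k-1)c$ does not depend
  on~$c$. The degree of~$\cO(1)$ is the product of the degrees
  of~\eqref{eq:Yc} divided by that of the weights of all variables, which is
  $1/(w_0\cdots w_n)$. So $K_{M_c}$ is ample for large~$c$, and
  $K_{M_c}^n=a^n/(w_0\cdots w_n)$ takes infinitely many values.
\end{proof}

\begin{remark}
  For $W=1$ we may take $P$ to be a ball, and \eqref{eq:rokhlin} becomes
  $\mu(\Sigma)=\Arf(\Gamma)$. The choice $k=2$, $c=7$ shows that the normal
  hypersurface $y^2+z^7=x_1x_2^{13}$ in~$\PP(1,1,1,2,7)$ is homeomorphic
  to~$\CP^3$. The klt hypothesis in Theorem~\ref{thm:klt}\,\eqref{klt2} is
  therefore needed for~$n=3$.
\end{remark}

\end{document}
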